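\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\parskip\smallskipamount
\numberwithin{equation}{section}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\frn}{{\mathfrak n}}
\DeclareMathOperator{\rk}{rk}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[prop]{Example}
\newtheorem{definition}[prop]{Definition}

\begin{document}
\title[The complement of the Richardson orbit]
{The complement of the Richardson orbit via linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $P$ be a parabolic subgroup of $\GL_n$. Baur and Hille describe the
irreducible components of the complement of the dense $P$-orbit in the
nilradical in two ways: by tableaux and by ranks of powers of submatrices. We
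give a short elementary proof in which each component is the locus where a
single matrix, with entries of degree at most one, drops rank. It yields the
parameter set, the tableaux and the codimensions for every $P$, in any
characteristic. The description by ranks of powers turns out to be false in
general, for instance for block sizes $(3,1,4,2)$. We determine exactly when it
holds and prove it in all those cases.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and notations}

Let $K$ be an algebraically closed field and $d=(d_1,\dots,d_t)$ a sequence of
positive integers with sum $n$. Split the coordinates into consecutive blocks,
$K^n=E_1\oplus\dots\oplus E_t$ with $\dim E_l=d_l$, and put
$V_l=E_1\oplus\dots\oplus E_l$, $V_0=0$. The stabiliser $P\subseteq\GL_n$ of
this flag acts by conjugation on the nilradical
$\frn=\{A\mid AV_l\subseteq V_{l-1}\text{ for all }l\}$. Richardson~\cite{ri}
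showed that there is an open orbit $\cO(d)$. We call its elements
\emph{Richardson} and write $Z=\frn\setminus\cO(d)$.

Baur and Hille~\cite{bh} describe the irreducible components of $Z$. Their proof
rests on Hille's classification, by tableaux, of the components of
$\frn\cap C(\mu)$ for all nilpotent classes $C(\mu)$, see
\cite[Proposition 3.3]{bh}. Earlier, over $\mathbb C$,
Melnikov~\cite[2.1, 2.6]{me} had shown that $\frn$ is a union of orbital
varieties and had listed the maximal ones in $Z$. She uses Spaltenstein's
equidimensionality theorem~\cite{sp}, the Robinson--Schensted correspondence and
the Duflo order. For the components of codimension one, equations were
conjectured by Benlolo and Sanderson~\cite{bs} and established by Joseph and
Melnikov~\cite{jm}.

Our aim is to find the components directly, by solving a system of linear
equations. Besides standard linear algebra and dimension theory, we need only
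the classical bound on the codimension of a determinantal locus.

We begin with the notation of~\cite{bh}. For $A\in\frn$, let
$A_{pq}\colon E_q\to E_p$ be its blocks. The submatrix
$A[i,j]=(A_{pq})_{i\le p,q\le j}$ is the map induced on $V_j/V_{i-1}$. Whenever
a pair $1\le i<j\le t$ is fixed, we put
\[
m=\min(d_i,d_j),\qquad M=\max(d_i,d_j),
\]
and call an index $l$ with $i<l<j$ \emph{high} if $d_l>M$ and \emph{low} if
$d_l<m$. The two parameter sets of~\cite{bh} can then be written as follows.
\begin{itemize}
\item $\Gamma(d)$ consists of the pairs $(i,j)$ such that every $l$ with $i<l<j$
is high or low.
\item $\Lambda(d)$ consists of the $(i,j)\in\Gamma(d)$ such that
$m\le d_l\le M$ implies $d_l=d_i$ for $l<i$, and implies $d_l=d_j$ for $l>j$.
\end{itemize}
For $(i,j)\in\Gamma(d)$, let $\kappa=\kappa(i,j)$ be one more than the number of
high indices. With any $X\in\cO(d)$, set
\[
Z_{ij}=\{A\in\frn\mid \rk A[i,j]^\kappa<\rk X[i,j]^\kappa\}.
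\]
This is a closed $P$-stable subset of $Z$. We shall work with a different rank
condition, which involves no powers of $A$.

\begin{definition}
For $(i,j)\in\Gamma(d)$ and $A\in\frn$, let $H_{ij}(A)$ be the matrix with block
rows $p=i,\dots,j-1$ and block columns $q=i+1,\dots,j$ whose $(p,q)$ block is
\[
\begin{cases}
A_{pq}&\text{if $p<q$ and no high index lies strictly between $p$ and $q$,}\\
-I&\text{if $p=q$ is high,}\\
0&\text{otherwise.}
\end{cases}
\]
We set $Y_{ij}=\{A\in\frn\mid H_{ij}(A)\text{ does not have maximal rank}\}$.
\end{definition}

The number of rows of $H_{ij}(A)$ minus its number of columns is $d_i-d_j$.

Theorem 4.1 of~\cite{bh} asserts that the $Z_{ij}$ with $(i,j)\in\Lambda(d)$ are
the irreducible components of $Z$. In this literal form it is not true for
all~$d$.

\begin{ex}\label{ex:3142}
Let $d=(3,1,4,2)$. Then $(1,4)\in\Lambda(d)$, the index $2$ is low, the index
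$3$ is high, and
\[
Z_{14}=\{A\mid\rk A^2\le2\},\qquad
H_{14}(A)=\begin{pmatrix}A_{12}&A_{13}&0\\0&A_{23}&0\\0&-I&A_{34}\end{pmatrix}.
\]
The part of $A^2$ which can be non-zero is
\[
\begin{pmatrix}A_{12}A_{23}&A_{12}A_{24}+A_{13}A_{34}\\0&A_{23}A_{34}\end{pmatrix}.
\]
If the row vector $A_{23}$ is non-zero, the first block row has the same column
space as the $3\times3$ matrix $(A_{12}\mid A_{13}A_{34})$. Writing $f$ for the
determinant of the latter, we get $Z_{14}\subseteq\{A_{23}=0\}\cup\{f=0\}$. But
$Z_{14}$ contains the subspace $\{A_{12}=0\}$, on which $A_{23}$ is not
identically zero, and the subspace $\{A_{23}=0\}$, on which $f$ is not
identically zero. So $Z_{14}$ is reducible.
\end{ex}

The step that fails is \cite[Lemma 3.9]{bh}. Melnikov \cite[1.8]{me} had already
observed that $\frn\cap\overline{C(\mu)}$ can be larger than the closure of
$\frn\cap C(\mu)$. We will see that the pattern of Example~\ref{ex:3142} and its
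mirror image are the only obstructions. Call $(i,j)\in\Gamma(d)$
\emph{exceptional} if there are $i<p<q<j$ with
\[
d_p<d_j<d_i<d_q\qquad\text{or}\qquad d_q<d_i<d_j<d_p .
\]

\begin{theorem}[Theorem~\ref{thm:main} and Proposition~\ref{prop:compare}]
For every $d$ we have
\[
Z=\bigcup_{(i,j)\in\Lambda(d)}Y_{ij}=\bigcup_{(i,j)\in\Lambda(d)}Z_{ij},
\]
and the first union is the decomposition into irreducible components. For
$(i,j)\in\Lambda(d)$, the only component of $Z$ contained in $Z_{ij}$ is
$Y_{ij}$. If $(i,j)$ is not exceptional then $Z_{ij}=Y_{ij}$; otherwise $Z_{ij}$
is reducible.
\end{theorem}

The second description, \cite[Corollary 4.4]{bh}, holds without exception. It
attaches to $(i,j)$ a tableau $T(i,j)$ of shape $\mu(i,j)$ and a component
$\frn(T(i,j))$ of $\frn\cap C(\mu(i,j))$. The closures below are left implicit
in~\cite{bh}.

\begin{theorem}[Corollary~\ref{cor:tableaux}]
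For every $d$, the irreducible components of $Z$ are the varieties
$\overline{\frn(T(i,j))}$ with $(i,j)\in\Lambda(d)$.
\end{theorem}

We also recover the bound $t-1$ on the number of components, and their
codimensions (Corollary~\ref{cor:number}).

Several ideas are borrowed. Line diagrams come from~\cite{bhrr}. Passing from
$\Gamma(d)$ to $\Lambda(d)$ by enlarging intervals, and separating components by
reconnecting a line diagram, follow the plan of~\cite{bh}. Describing a matrix by
the Jordan types of its restrictions to a flag goes back to~\cite{sp}. The shape
of $H_{ij}$ was suggested by the modules of~\cite{bhrr} and by Schofield's
determinantal semi-invariants~\cite{sc}, although no module theory is used
below. For $d_i=d_j$, its determinant is the Benlolo--Sanderson polynomial up to
sign.

Section~\ref{s:linear} shows that the $Y_{ij}$ are irreducible and cover $Z$.
Section~\ref{s:tableaux} identifies their tableaux. In
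Section~\ref{s:components} we obtain the decomposition of $Z$; its proof uses
only Section~\ref{s:linear}. Section~\ref{s:application} decides when
$Z_{ij}=Y_{ij}$.

\section{Components via linear equations}\label{s:linear}

We write $[p,q]=\{p,\dots,q\}$ and $x_+=\max(x,0)$. Reflecting matrices in the
antidiagonal reverses $d$ and replaces $(i,j)$ by $(t+1-j,t+1-i)$. This respects
$\Gamma$, $\Lambda$, $Y_{ij}$, $Z_{ij}$ and exceptional pairs. We refer to it as
\emph{symmetry}.

\subsection{Line diagrams}

A \emph{line diagram} is a family of subsets of $[1,t]$, called \emph{chains},
such that each $l$ lies in exactly $d_l$ of them. Label the standard basis of
$E_l$ as $e_{l,S}$, where $S$ runs through the chains containing $l$. The matrix
$A\in\frn$ of the diagram sends $e_{l,S}$ to $e_{l',S}$, where $l'$ is the
predecessor of $l$ in $S$, and to $0$ if $l=\min S$. The non-empty sets
$S\cap[p,q]$ give the Jordan blocks of $A[p,q]$, so
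\begin{equation}\label{eq:chains}
\rk A[p,q]^k=\sum_S\bigl(|S\cap[p,q]|-k\bigr)_+ .
\end{equation}
From now on, $X$ is the matrix of the diagram with chains
\[
R_h=\{l\mid d_l\ge h\},\qquad h=1,2,\dots,
\]
where $R_h$ labels the $h$th basis vector of $E_l$. We recall a well-known fact.

\begin{lemma}\label{lm:richardson}
A matrix $A\in\frn$ is Richardson if and only if $\rk A^k=\rk X^k$ for all $k$.
\end{lemma}

\begin{proof}
The Young diagram of the Jordan type of $X$ has columns of lengths
$d_1,\dots,d_t$ in some order. So the centraliser in $\GL_n$ of any $A\in\frn$ of
this type has dimension $\sum d_l^2=\dim P-\dim\frn$. Hence the $P$-orbit of $A$
is open in $\frn$, and there is only one open orbit.
\end{proof}

Note that $X[p,q]$ is the corresponding Richardson element for
$(d_p,\dots,d_q)$.

\subsection{The varieties $Y_{ij}$}

Let $(i,j)\in\Gamma(d)$, and let $i=b_0<b_1<\dots<b_\kappa=j$ be the list of $i$,
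the high indices and $j$. Group the columns and the rows of $H_{ij}(A)$ into the
spaces
\[
F_s=V_{b_s}/V_{b_{s-1}}\qquad\text{and}\qquad G_s=V_{b_s-1}/V_{b_{s-1}-1}
\qquad(1\le s\le\kappa).
\]
Then $H_{ij}(A)$ is the map $\bigoplus F_s\to\bigoplus G_s$ given on
representatives by
\begin{equation}\label{eq:intrinsic}
(x_1,\dots,x_\kappa)\longmapsto(Ax_1,\ Ax_2-x_1,\ \dots,\ Ax_\kappa-x_{\kappa-1}).
\end{equation}
This description uses only the flag, so \emph{the closed set $Y_{ij}$ is
$P$-stable}. In coordinates, $v=(v_{i+1},\dots,v_j)$ with $v_q\in E_q$ lies in
the kernel if and only if
\begin{equation}\label{eq:system}
\sum_{p<q\le p^+}A_{pq}v_q=
\begin{cases}v_p&\text{if $p$ is high,}\\0&\text{otherwise}\end{cases}
\qquad(i\le p<j),
\end{equation}
where $p^+$ is the smallest $b_s$ greater than $p$.

We use the following classical bound \cite[Theorem 13.10]{ma}: for an
$(e+f)\times e$ matrix of polynomials on an affine space, with $f\ge0$, every
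irreducible component of the locus where the rank is less than $e$ has
codimension at most $f+1$.

\begin{lemma}\label{lm:irreducible}
For $(i,j)\in\Gamma(d)$, the variety $Y_{ij}$ is irreducible of codimension
$|d_i-d_j|+1$ in $\frn$.
\end{lemma}

\begin{proof}
By symmetry, let $d_i\ge d_j$. Then $A\in Y_{ij}$ if and only if
\eqref{eq:system} has a solution $v\ne0$. Given one, let $c$ be the last index
with $v_c\ne0$. It is not high, since equation $c$ would then give $v_c=0$. Put
$v_i=0$ and let $a$ be the largest $b_s<c$ with $v_{b_s}=0$. The equations with
$p<a$ involve only the $v_q$ with $q\le a$, and the others only those with
$q\ge a$. So we may replace $v_q$ by $0$ for all $q<a$. Now $v$ lies in
\[
U_{ac}=\{v\in E_{a+1}\oplus\dots\oplus E_c\mid v_c\ne0,\
v_q\ne0\text{ for all high $q$ with }a<q<c\}.
\]
Thus $Y_{ij}$ is the union of the sets $W_{ac}$ of matrices admitting a solution
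in $U_{ac}$. Here $a<c$, the index $a$ is high or equal to $i$, and $c$ is low or
equal to $j$.

Fix $v\in U_{ac}$. Equation $p$ is trivial unless $a\le p<c$. In that range its
left side involves the non-zero vector $v_{\min(p^+,c)}$, so it imposes $d_p$
independent affine linear conditions on block row $p$ of $A$. The pairs $(v,A)$
satisfying \eqref{eq:system} therefore form an affine bundle over $U_{ac}$. It is
irreducible of dimension
\[
(d_{a+1}+\dots+d_c)+\dim\frn-(d_a+\dots+d_{c-1})=\dim\frn-(d_a-d_c).
\]
Since $v$ can be rescaled, the image $W_{ac}$ is irreducible of codimension at
least $d_a-d_c+1$. This exceeds $d_i-d_j+1$ unless $(a,c)=(i,j)$. But every
component of $Y_{ij}$ has codimension at most $d_i-d_j+1$. Hence
$Y_{ij}=\overline{W_{ij}}$, with the stated codimension.
\end{proof}

\begin{lemma}\label{lm:enlarge}
Every $Y_{ij}$ with $(i,j)\in\Gamma(d)$ is contained in some $Y_{pq}$ with
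$(p,q)\in\Lambda(d)$.
\end{lemma}

\begin{proof}
Suppose $(i,j)\notin\Lambda(d)$. By symmetry, there is a $q>j$ with
$m\le d_q\le M$ and $d_q\ne d_j$. For the smallest such $q$ we have
$(i,q)\in\Gamma(d)$, and the indices strictly between $i$ and $j$ stay high or
low as before.

If $d_i\ge d_q>d_j$, then $j$ is low for $(i,q)$. So the block columns
$i+1,\dots,j$ of $H_{iq}(A)$ are those of $H_{ij}(A)$ extended by zeros, and
dependent columns stay dependent. If $d_i\le d_q<d_j$, then $j$ is high for
$(i,q)$, and the same holds for the block rows $i,\dots,j-1$. In both cases
$Y_{ij}\subseteq Y_{iq}$. The interval has grown, so repeating this step ends in
$\Lambda(d)$.
\end{proof}

\subsection{Adding a block column}

Let $A\in\frn$ and $2\le l\le t$. Choose a Jordan basis for $A[1,l-1]$, with the
blocks in order of decreasing size, and let $h_k$ be the number of blocks of size
at least $k$. Write the map $A\colon E_l\to V_{l-1}$ in this basis. Let $B_{l,h}$
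be the $h\times d_l$ submatrix formed by the rows which belong to the cyclic
generators of the first $h$ blocks. Then $B_{l,h_k}$ is the matrix of
\[
A^k\colon E_l\longrightarrow A^{k-1}V_{l-1}/A^kV_{l-1}.
\]
Since $A^kV_l=A^kV_{l-1}+A^kE_l$, we obtain
\begin{equation}\label{eq:step}
\rk A[1,l]^k-\rk A[1,l-1]^k=\rk B_{l,h_k}\qquad(k\ge1).
\end{equation}

If $A[1,l-1]$ is Richardson, we can conjugate by $P$ to arrange
$A[1,l-1]=X[1,l-1]$, and then we always use the standard basis. In this case
$h_k$ is the $k$th largest of $d_1,\dots,d_{l-1}$, and $h_k=0$ for $k\ge l$. For
$A=X$, all the $B_{l,h}$ have maximal rank.

\begin{lemma}\label{lm:column}
Let $(i,j)\in\Gamma(d)$ and $A[1,j-1]=X[1,j-1]$. Then $A\in Y_{ij}$ if and only
if $B_{j,d_i}$ does not have maximal rank.
\end{lemma}

\begin{proof}
Conjugating by $I+Q\in P$, where $Q\colon E_j\to V_{j-1}$, adds $X[1,j-1]\,Q$ to
block column $j$. So we may assume that this block column vanishes outside the
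rows $\beta_1,\beta_2,\dots$ of the generators, which are unchanged. Now consider
the $h$th coordinates of the equations \eqref{eq:system}, for
$p\in R_h\cap[i,j-1]$.

If $h\le d_i$, then $R_h$ contains $i$ and all high indices. Read from left to
right, the equations say that the $h$th coordinates of the $v_q$ with $q<j$
vanish, and finally that $\beta_hv_j=0$. If $h>d_i$, all these $p$ are high. Read
from right to left, the equations determine the $h$th coordinates of the $v_p$
from $v_j$, and impose no condition on $v_j$.

Hence $\ker H_{ij}(A)\cong\ker B_{j,d_i}$. Each of the two matrices has maximal
rank exactly when its kernel has dimension $(d_j-d_i)_+$.
\end{proof}

\begin{cor}\label{cor:inside}
For $(i,j)\in\Gamma(d)$, the variety $Y_{ij}$ is the closure of
\[
\{A\in Z_{ij}\mid A[i,j-1]\text{ is Richardson}\}.
\]
In particular, $Y_{ij}\subseteq Z_{ij}\subseteq Z$.
\end{cor}

\begin{proof}
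All conditions depend only on $A[i,j]$, so let $(i,j)=(1,t)$. If
$A[1,t-1]=X[1,t-1]$, then $h_\kappa=d_1$. By \eqref{eq:step} and
Lemma~\ref{lm:column}, each of $A\in Z_{1t}$ and $A\in Y_{1t}$ then means that
$B_{t,d_1}$ does not have maximal rank. So the two $P$-stable sets have the same
non-empty intersection with the open set where $A[1,t-1]$ is Richardson. This
intersection is dense in $Y_{1t}$ by Lemma~\ref{lm:irreducible}.
\end{proof}

\begin{lemma}\label{lm:cover}
Every $A\in Z$ lies in some $Y_{ij}$ with $(i,j)\in\Gamma(d)$.
\end{lemma}

\begin{proof}
Let $j$ be minimal such that $A[1,j]$ is not Richardson. Then $j\ge2$, and we may
assume $A[1,j-1]=X[1,j-1]$. By Lemma~\ref{lm:richardson} and \eqref{eq:step},
there is an $i<j$ such that $B_{j,d_i}$ does not have maximal rank. Take the
largest such $i$.

Suppose that $i<l<j$ and $m\le d_l\le M$. If $d_i\le d_l\le d_j$, the rows of
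$B_{j,d_i}$ are dependent, hence so are those of $B_{j,d_l}$. If
$d_i\ge d_l\ge d_j$, the same holds for the columns. Both contradict the choice
of $i$. So $(i,j)\in\Gamma(d)$, and $A\in Y_{ij}$ by Lemma~\ref{lm:column}.
\end{proof}

\section{Components via tableaux}\label{s:tableaux}

A \emph{tableau} is a Young diagram filled with $d_l$ entries $l$ for each $l$,
increasing strictly along rows and weakly down columns. The tableau $T(A)$ of
$A\in\frn$ is the one whose entries $\le l$ fill the diagram of the Jordan type
of $A[1,l]$, for each $l$. It depends only on the $P$-orbit of $A$. The tableau
$T(d)=T(X)$ has rows $R_1,R_2,\dots$

Let $(i,j)\in\Lambda(d)$. Row $m$ is the last row of $T(d)$ containing both $i$
and $j$. Following~\cite{bh}, we define $T(i,j)$ by moving the entry $j$ from
this row to the nearest lower row for which the result, with its rows sorted, is
a tableau. Its shape is denoted by $\mu(i,j)$.

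This nearest row is row $M+1$. Indeed, a row $h$ with $m<h\le M$ already contains
$j$ if $d_j=M$. If $d_j=m$, it has the same entries $<j$ as row $m$, so after the
move it would have more entries $\le j$ than row $m$. Moving $j$ to row $M+1$
does give a tableau: for $l\ge j$, the entries $\le l$ then fill the Young
diagram whose column lengths are $d_1,\dots,d_l$ with $d_i,d_j$ replaced by
$M+1,m-1$.

So the number of entries $l$ in the first $h$ rows of $T(i,j)$ is
\[
\rho_l(h)=\begin{cases}
\min(h,d_l)-1&\text{if $l=j$ and $m\le h\le M$,}\\
\min(h,d_l)&\text{otherwise.}
\end{cases}
\]

\begin{lemma}\label{lm:tableau}
For $(i,j)\in\Lambda(d)$, the set $\{A\in\frn\mid T(A)=T(i,j)\}$ lies in $Y_{ij}$
and contains a dense open subset of it.
\end{lemma}

\begin{proof}
The left side of \eqref{eq:step} counts the entries $l$ of $T(A)$ to the right of
column $k$. Suppose $T(A)$ and $T(i,j)$ agree in the entries $<l$. In either
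tableau, an entry $l$ lies to the right of column $k$ exactly when it lies in the
first $h_k$ rows. So the two agree in the entries $l$ if and only if
\begin{equation}\label{eq:agree}
\rk B_{l,h_k}=\rho_l(h_k)\qquad\text{for all }k\ge1.
\end{equation}

If $T(A)=T(i,j)$, then $A[1,j-1]$ is Richardson and we may assume it equals
$X[1,j-1]$. Now \eqref{eq:agree} gives $\rk B_{j,d_i}=m-1$, so $A\in Y_{ij}$ by
Lemma~\ref{lm:column}.

Conversely, consider the subset of $Y_{ij}$ where every $\rk A[1,l]^k$ takes its
largest value on $Y_{ij}$. It is open, dense and $P$-stable, and $T(A)$ is
constant on it. By Lemma~\ref{lm:column}, $Y_{ij}$ meets the open set where
$A[1,j-1]$ is Richardson. So our subset contains an $A$ with
$A[1,j-1]=X[1,j-1]$, and $T(A)$ agrees with $T(i,j)$ in the entries $<j$.

Without leaving $Y_{ij}$, we can change a block column $l>j$ of $A$ arbitrarily,
and block column $j$ subject only to $\rk B_{j,d_i}\le m-1$. By \eqref{eq:step},
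each $\rk B_{l,h_k}$ with $l\ge j$ is as large as these changes allow. The
largest possible rank of $B_{l,h}$ is $\min(h,d_l)$ for $l>j$, and
$\min(h,\,d_j,\,m-1+(h-d_i)_+)$ for $l=j$. In both cases this is $\rho_l(h)$.
Thus \eqref{eq:agree} holds for all $l\ge j$, and $T(A)=T(i,j)$.
\end{proof}

\section{The irreducible components of $Z$}\label{s:components}

\begin{thm}\label{thm:main}
We have
\[
Z=\bigcup_{(i,j)\in\Lambda(d)}Y_{ij}=\bigcup_{(i,j)\in\Lambda(d)}Z_{ij},
\]
and $Y_{ij}\not\subseteq Z_{pq}$ for distinct pairs $(i,j),(p,q)\in\Lambda(d)$.
The first union is the decomposition of $Z$ into irreducible components.
\end{thm}

\begin{proof}
The equalities follow from Lemmas~\ref{lm:cover} and~\ref{lm:enlarge} and
Corollary~\ref{cor:inside}. The $Y_{ij}$ are closed and irreducible, and
$Y_{ij}\subseteq Z_{ij}$. So it suffices to find, for $(i,j)\in\Lambda(d)$, a
matrix $A\in Z_{ij}$ which lies in no other $Z_{pq}$ with $(p,q)\in\Lambda(d)$.
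By the first equality, such a matrix must lie in $Y_{ij}$.

Put $R=R_{M+1}$ and $N=\{l\mid m\le d_l\le M\}$, so that $R_m=R\sqcup N$. The set
$N$ is the disjoint union of $N^-=N\cap[1,i]$ and $N^+=N\cap[j,t]$. In the
diagram of $X$, replace the chains $R_m$ and $R_{M+1}$ (the latter may be empty)
by $R\cup N^-$ and $R\cup N^+$. Let $A$ be the matrix of the new diagram.

Let $(p,q)\in\Lambda(d)$ and $k=\kappa(p,q)$. Let $g,a,b$ be the numbers of
elements of $R,N^-,N^+$ in $[p,q]$. By \eqref{eq:chains}, the difference
$\rk X[p,q]^k-\rk A[p,q]^k$ equals
\[
(g+a+b-k)_++(g-k)_+-(g+a-k)_+-(g+b-k)_+ .
\]
For $(p,q)=(i,j)$ we have $a=b=1$ and $k=g+1$, so the difference is $1$ and
$A\in Z_{ij}$.

In general, the difference vanishes unless $a,b>0$ and $g<k<g+a+b$. The first
condition gives $p\le i$ and $j\le q$. The numbers $d_p,d_q$ are, in some order,
the $k$th and $(k+1)$st largest of $d_p,\dots,d_q$, so the second condition gives
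$p,q\in N$. As $(i,j)\in\Lambda(d)$, we get $d_p=d_i$ and $d_q=d_j$. As
$(p,q)\in\Gamma(d)$, this forces $(p,q)=(i,j)$.
\end{proof}

\begin{cor}\label{cor:number}
There are at most $t-1$ components. The codimension of the component $Y_{ij}$ is
$|d_i-d_j|+1$, the number of rows by which $j$ moves in forming $T(i,j)$.
\end{cor}

\begin{proof}
Suppose $d$ takes $u$ different values. The pairs in $\Lambda(d)$ with $d_i=d_j$
are the consecutive occurrences of a value, and there are $t-u$ of them. Any
other pair in $\Lambda(d)$ joins two neighbouring values and is determined by
them, so there are at most $u-1$ such pairs. The codimension is given by
Lemma~\ref{lm:irreducible}.
\end{proof}

\begin{cor}\label{cor:tableaux}
For $(i,j)\in\Lambda(d)$, exactly one irreducible component $\frn(T(i,j))$ of
$\frn\cap C(\mu(i,j))$ has generic tableau $T(i,j)$, and its closure is $Y_{ij}$.
These closures are thus the irreducible components of $Z$.
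\end{cor}

\begin{proof}
By Lemma~\ref{lm:tableau}, the set $Y_{ij}\cap C(\mu(i,j))$ is dense in $Y_{ij}$
and has generic tableau $T(i,j)$. It is a component of
$\frn\cap C(\mu(i,j))\subseteq Z$ because $Y_{ij}$ is a component of $Z$. By the
same lemma, it contains every component with this generic tableau.
\end{proof}

\section{An application to the varieties $Z_{ij}$}\label{s:application}

It remains to decide when the rank condition of~\cite{bh} cuts out exactly
$Y_{ij}$.

\begin{prop}\label{prop:compare}
Let $(i,j)\in\Gamma(d)$. If $(i,j)$ is not exceptional, then $Z_{ij}=Y_{ij}$. If
it is exceptional, then $Z_{ij}$ is reducible.
\end{prop}

\begin{proof}
By Corollary~\ref{cor:inside}, $Y_{ij}$ is the closure of a non-empty open subset
of $Z_{ij}$. So $Z_{ij}$ is irreducible if and only if $Z_{ij}\subseteq Y_{ij}$.
We may assume $(i,j)=(1,t)$ and, by symmetry, $d_1\ge d_t$. The dimension of
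$\ker X^\kappa$ is the sum of the $\kappa$ largest $d_l$, so
\begin{equation}\label{eq:kernel}
A\in Z_{1t}\iff\dim\ker A^\kappa>d_{b_0}+\dots+d_{b_{\kappa-1}} .
\end{equation}
The pair is non-exceptional exactly when A) or B) below applies.

\noindent
A) \emph{No low index precedes a high one.}
Then $b_s=s+1$ for $s<\kappa$. Let $A\in Z_{1t}$. By \eqref{eq:kernel}, the
inclusion $V_\kappa\subseteq\ker A^\kappa$ is strict. Since $A$ is nilpotent on
the quotient, there is an $x\notin V_\kappa$ with $Ax\in V_\kappa$ and
$A^\kappa x=0$. The vectors $x_s=A^{\kappa-s}x\in V_{b_s}$ give an element of the
kernel of \eqref{eq:intrinsic}, and $x_\kappa$ is non-zero in
$F_\kappa=V_t/V_\kappa$. So $A\in Y_{1t}$.

\noindent
B) \emph{$d_1=d_t=m$.}
As in~\cite{bs,jm}, consider the minor $\Delta(z)$ of $A-zI$ with block rows
$1,\dots,t-1$ and block columns $2,\dots,t$. Multiply the columns of $F_s$ by
$z^s$ and the rows of $G_s$ by $z^{-s}$. A block $A_{pq}$ with $p<q$ acquires one
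factor $z$ for each high index strictly between $p$ and $q$. A diagonal block
$-zI$ becomes $-I$ if its index is high, and is unchanged if it is low. So the
new matrix is polynomial in $z$ and equals $H_{1t}(A)$ at $z=0$. If
$A\notin Y_{1t}$, then $\Delta$ therefore vanishes at $0$ to order exactly
\[
\nu=\sum_{s=1}^\kappa s\,(\dim G_s-\dim F_s)
=\sum_{s=1}^\kappa s\,(d_{b_{s-1}}-d_{b_s})
=d_{b_0}+\dots+d_{b_{\kappa-1}}-\kappa m .
\]
Let $\mu_1\ge\mu_2\ge\cdots$ be the Jordan type of $A$. The invariant factors of
$A-zI$ are the $z^{\mu_h}$, so every minor of size $n-m$ is divisible by
$z^{\mu_{m+1}+\mu_{m+2}+\cdots}$. Hence
\[
\dim\ker A^\kappa=\sum_h\min(\mu_h,\kappa)
\le\kappa m+\sum_{h>m}\mu_h\le\kappa m+\nu ,
\]
and $A\notin Z_{1t}$ by \eqref{eq:kernel}.

\noindent
C) \emph{$d_1>d_t$, and a low index $p$ precedes a high one.}
The chain $R_M$ consists of $1$ and the high indices, so it has $\kappa$
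elements. In the diagram of $X$, replace $R_1=[1,t]$ and $R_M$ by the three
chains
\[
R_1\setminus\{p\},\qquad (R_M\cap[1,p-1])\cup\{p\},\qquad R_M\cap[p+1,t],
\]
and let $A$ be the resulting matrix. The last two chains have at most $\kappa$
elements, while $t>\kappa$. So \eqref{eq:chains} gives
$\rk A^\kappa=\rk X^\kappa-1$, and $A\in Z_{1t}$.

For this $A$, the system \eqref{eq:system} splits into one system per chain. Each
chain either starts at $1$ and skips no high index between consecutive elements,
or consists of high indices only. The equations force all coordinates along the
chain to vanish, from left to right in the first case and from right to left in
the second. So $H_{1t}(A)$ is injective and $A\notin Y_{1t}$.
\end{proof}

Thus \cite[Theorem 4.1]{bh} holds as stated precisely when $\Lambda(d)$ contains
no exceptional pair. In the remaining cases it becomes true on replacing $Z_{ij}$
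by $Y_{ij}$ for the exceptional pairs.

\begin{thebibliography}{99}

\bibitem{bh}
K.~Baur and L.~Hille, \emph{On the complement of the Richardson orbit},
Math. Z. \textbf{272} (2012), 31--49. Statements and numbers are quoted from
arXiv:1003.5234.

\bibitem{bs}
E.~Benlolo and Y.~B.~Sanderson, \emph{On the hypersurface orbital varieties of
$\mathfrak{sl}(N,\mathbb C)$}, J. Algebra \textbf{245} (2001), 225--246.

\bibitem{bhrr}
T.~Br\"ustle, L.~Hille, C.~M.~Ringel and G.~R\"ohrle, \emph{The
$\Delta$-filtered modules without self-extensions for the Auslander algebra of
$k[T]/\langle T^n\rangle$}, Algebr. Represent. Theory \textbf{2} (1999),
295--312.

\bibitem{jm}
A.~Joseph and A.~Melnikov, \emph{Quantization of hypersurface orbital varieties
in $\mathfrak{sl}_n$}, arXiv:math/0311467.

\bibitem{ma}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{me}
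A.~Melnikov, \emph{On orbital variety closures in $\mathfrak{sl}_n$. II.
Descendants of a Richardson orbital variety}, arXiv:math/0311474.

\bibitem{ri}
R.~W.~Richardson, \emph{Conjugacy classes in parabolic subgroups of semisimple
algebraic groups}, Bull. London Math. Soc. \textbf{6} (1974), 21--24.

\bibitem{sc}
A.~Schofield, \emph{Semi-invariants of quivers}, J. London Math. Soc. (2)
\textbf{43} (1991), 385--395.

\bibitem{sp}
N.~Spaltenstein, \emph{The fixed point set of a unipotent transformation on the
flag manifold}, Indag. Math. \textbf{38} (1976), 452--456.

\end{thebibliography}

\end{document}
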